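\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Z{\mathbb{Z}}
\newcommand\NN{\mathcal{N}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Counting Carmichael numbers with a fixed number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N25, 11A51; secondary 11D45}

\begin{abstract}
Let $C_k(x)$ be the number of Carmichael numbers up to $x$ with exactly $k$ prime factors. Granville and Pomerance conjectured that $C_k(x)=x^{1/k+o(1)}$ for each fixed $k\geq 3$, and proved that $C_k(x)\leq x^{2/3+o(1)}$. We improve their upper bound for every $k \geq 4$, showing unconditionally that
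$$ C_4(x)\ll_\eps x^{8/17+\eps} \qquad\text{and}\qquad C_k(x)\ll_{k,\eps} x^{7/13+\eps}.$$
In particular, the number of Carmichael numbers up to $x$ with four prime factors is smaller than $\sqrt x$ by a power of $x$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Carmichael number} is a composite number $n$ such that $a^n\equiv a \pmod n$ for all integers $a$. By Korselt's criterion, these are the square-free composite numbers satisfying
\begin{equation}\label{korselt}
p-1\mid n-1\quad\text{for every prime } p\mid n.
\end{equation}
Each has at least three prime factors. For $k\geq 3$, let $C_k(x)$ count the Carmichael numbers $n\leq x$ with exactly $k$ prime factors. The first numbers counted by $C_3$, $C_4$, $C_5$ are
$$561=3\cdot 11\cdot 17,\qquad 41041=7\cdot 11\cdot 13\cdot 41,\qquad 825265=5\cdot 7\cdot 17\cdot 19\cdot 73.$$

Alford, Granville and Pomerance \cite{agp} proved that there are infinitely many Carmichael numbers. Erd\H{o}s conjectured that there are $x^{1-o(1)}$ of them up to $x$, and proofs of this have recently been announced (see \cite{granville}). Shanks, looking at the tables, doubted that one would ever find an $x$ with more than $\sqrt x$ of them. To reconcile these views, Granville and Pomerance \cite{gp} sorted Carmichael numbers by their number of prime factors, and conjectured that
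\begin{equation}\label{gp-conj}
C_k(x)=x^{1/k+o(1)}
\end{equation}
for every fixed $k\geq 3$. The lower bound here follows from the Hardy--Littlewood prime tuples conjecture by a construction of Chernick \cite{chernick}. Unconditionally, Larsen and Wright \cite{lw} showed that every sufficiently large $k$ occurs as the number of prime factors of a Carmichael number.

This paper concerns the upper bound in \eqref{gp-conj}. Earlier results are listed in Table \ref{history}. For $k=3$ they come close to the conjecture. For each fixed $k\geq 4$, the best exponent that we know of in the literature is the $2/3$ of \cite{gp}. This leaves open whether the Carmichael numbers with just four prime factors could already exceed Shanks's threshold $\sqrt x$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
$k$ & $\theta$ & Year & Reference\\ \hline
$3$ & $1/2$ & 1993 & Damg{\aa}rd, Landrock and Pomerance \cite{dlp}\\ \hline
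$3$ & $5/14$ & 1997 & Balasubramanian and Nagaraj \cite{bn}\\ \hline
$3$ & $7/20$ & 2007 & Heath-Brown \cite{hb}\\ \hline
any fixed $k$ & $2/3$ & 2002 & Granville and Pomerance \cite{gp}\\ \hline
\end{tabular}
\medskip
\caption{Earlier bounds of the form $C_k(x)\leq x^{\theta+o(1)}$.}\label{history}
\end{table}

Our first theorem shows that, for large $x$, they cannot.

\begin{theorem}[Four prime factors]\label{four}
For every $\eps>0$ and $x \geq 1$, one has
$$C_4(x)\ll_\eps x^{8/17+\eps}.$$
\end{theorem}

Here $X\ll Y$ and $X=O(Y)$ mean that $|X|\leq cY$ for a constant $c$, which may depend on any parameters shown as subscripts. From Section \ref{rep-sec} onwards $k$ is fixed, and all implied constants and $o(1)$ terms may depend on it.

For general $k$ we close more than three quarters of the gap between $2/3$ and $1/2$.

\begin{theorem}[Any fixed number of prime factors]\label{general}
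For every $k\geq 3$, $\eps>0$ and $x \geq 1$, one has
$$C_k(x)\ll_{k,\eps} x^{7/13+\eps}.$$
\end{theorem}

\begin{remark}
Numerically, $8/17=0.4705\ldots$ and $7/13=0.5384\ldots$. Both theorems fall short of the conjecture \eqref{gp-conj}, and for $k\geq 5$ we do not reach the exponent $1/2$. Remark \ref{limit} describes an obstruction at $k=5$.
\end{remark}

To prove the theorems, we write $n=p_1\cdots p_k$ and factor the numbers $p_i-1$ in terms of $2^k-1$ coordinates which record their common divisors. We add one more coordinate, $M=(n-1)/\lcm(p_1-1,\dots,p_k-1)$. There are then many ways to fix some coordinates and count the rest by a congruence or by the divisor bound, and the task is to show that one of these ways is always efficient. This general strategy is used for $k=3$ in \cite{bn,hb}, and for sums of three unit fractions by Elsholtz and Tao \cite[\S 3]{et}.

Fixing a divisor $d$ of $n$ and using \eqref{korselt} for the primes dividing $d$ works well when $d$ is near $\sqrt x$. On its own this gives the exponent $2/3$. We use two further observations. First, if $n$ has no divisor near $\sqrt x$, then $M$ is large, but it is confined to a short interval. Fixing $M$ therefore gains more than it costs (Section \ref{upper-1}). Second, if all but two primes $p,q$ are fixed, then the possible points $(p,q)$ can be covered in four different ways by curves $Apq+Bp+Cq+D=0$, and each such curve carries only $x^{o(1)}$ Carmichael numbers (Section \ref{upper-2}). These arguments give linear inequalities between exponents, from which we deduce Theorem \ref{four} in Section \ref{four-sec} and Theorem \ref{general} in Section \ref{general-sec}.

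Apart from Korselt's criterion, the only outside results needed are the divisor bound and Minkowski's convex body theorem; see Appendix \ref{app}.

\section{Representation of Carmichael numbers}\label{rep-sec}

Let $n=p_1\cdots p_k$ be a Carmichael number, with $p_1<\dots<p_k$. For $I\subset[k]:=\{1,\dots,k\}$ put
$$ d_I:=\prod_{i\in I}p_i,\qquad L_I:=\lcm(p_i-1: i\in I),$$
with $d_\emptyset=L_\emptyset=1$.

We separate the common factors of the $p_i-1$ by means of their relative greatest common divisors. This is a classical device; see \cite{els} for its use with unit fractions. For a prime $\varpi$ and an integer $\nu\geq 1$, let $S(\varpi,\nu):=\{i:\varpi^\nu\mid p_i-1\}$. For non-empty $S\subset[k]$ define
$$ g_S:=\prod_{(\varpi,\nu):\,S(\varpi,\nu)=S}\varpi,$$
and put $u_i:=g_{\{i\}}$. The $g_S$ need not be pairwise coprime.

\begin{lemma}[Factorisation]\label{factor}
For $i \in [k]$ and $I \subset [k]$ we have
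\begin{equation}\label{pl}
p_i-1=\prod_{S\ni i}g_S,\qquad L_I=\prod_{S\cap I\neq\emptyset}g_S.
\end{equation}
Moreover, the integers $b_i:=(p_i-1)/u_i$ satisfy
\begin{equation}\label{blcm}
\lcm(b_i:i\in I)=\prod_{S\cap I\neq\emptyset,\ |S|\geq 2}g_S.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varpi$. Its exponent in $p_i-1$ is the number of $\nu$ with $i\in S(\varpi,\nu)$, which gives the first identity. Its exponent in $b_i$ is then the number of $\nu$ with $i\in S(\varpi,\nu)$ and $|S(\varpi,\nu)|\geq 2$. The sets $S(\varpi,\nu)$ decrease with $\nu$, so in both cases the relevant $\nu$ form an initial segment of the positive integers. Taking a least common multiple over $i \in I$ corresponds to taking the union of these segments, and the other two identities follow.
\end{proof}

Now set
$$ L:=L_{[k]},\qquad G:=\frac{\phi(n)}{L}=\prod_S g_S^{|S|-1},\qquad M:=\frac{n-1}{L}.$$
By \eqref{korselt}, $M$ is an integer, and
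\begin{equation}\label{basic}
G(n-1)=M\phi(n).
\end{equation}
Note that $G$ does not involve $u_1,\dots,u_k$. We will also use repeatedly that each $d_I$ is coprime to $LM=n-1$.

For example, when $n=41041$ the coordinates different from $1$ are $g_{\{1,2,3,4\}}=g_{\{3,4\}}=u_4=2$, $g_{\{1,3\}}=3$ and $g_{\{2,4\}}=5$. Here $(L,G,M)=(120,240,342)$.

\begin{lemma}[Constraints on the coordinates]\label{constraints}
Let $J\subset[k]$ be non-empty, with least element $r$, and let $d:=d_{[k]\setminus J}$. Then
\begin{equation}\label{gdiv}
g_J\mid d-1
\end{equation}
and
\begin{equation}\label{approx}
0<\frac MG-\frac d{\phi(d)}\ll\frac1{p_r}.
\end{equation}
Also, $g_S=1$ whenever $|S|=k-1$.
\end{lemma}

\begin{proof}
Both $n$ and the primes $p_j$ with $j\in J$ are congruent to $1$ modulo $g_J$, which gives \eqref{gdiv}. In the same way, a prime power dividing $k-1$ of the numbers $p_i-1$ divides the remaining one. So no $S(\varpi,\nu)$ has exactly $k-1$ elements, which gives the last claim.

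Write $n=dn'$. By \eqref{basic},
$$\frac MG-\frac d{\phi(d)}=\frac{d(n'-\phi(n'))-1}{\phi(n)}.$$
This is positive, since $n'>1$ and either $d>1$ or $n'$ is composite. The upper bound follows from $n'-\phi(n')\leq kn'/p_r$ and $\phi(n)\geq 2^{-k}n$.
\end{proof}

It is convenient to work with limiting exponents. A \emph{regular family} consists of a sequence of values of $x$ tending to infinity and, for each of them, a non-empty set $\NN_x \subset (x/2,x]$ of Carmichael numbers with $k$ prime factors, such that
$$|\NN_x|=x^{E+o(1)}\qquad\text{and}\qquad g_S=x^{\gamma_S+o(1)}\quad(\emptyset\neq S\subset[k])$$
uniformly for $n\in\NN_x$. Here $E$ and the $\gamma_S$ are non-negative constants.

\begin{lemma}[Reduction to regular families]\label{reduce}
Let $\theta>0$. If $E\leq\theta$ for every regular family, then $C_k(x)\ll_\eps x^{\theta+\eps}$ for every $\eps>0$.
\end{lemma}

\begin{proof}
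If the conclusion fails for some $\eps$, then $C_k(x)-C_k(x/2)>x^{\theta+\eps}$ for arbitrarily large $x$. Split the numbers counted into $O((\log x)^{2^k})$ classes according to the dyadic ranges of the $g_S$, and let $\NN_x$ be a largest class. The ratios $\log|\NN_x|/\log x$ and $\log g_S/\log x$ lie in $[0,1]$, so they converge along a subsequence. This gives a regular family with $E\geq\theta+\eps$.
\end{proof}

For the rest of the paper we fix a regular family. Write $z_+:=\max(z,0)$, and define
\begin{gather*}
\alpha_i:=\sum_{S\ni i}\gamma_S,\qquad \alpha(I):=\sum_{i\in I}\alpha_i,\qquad \ell(I):=\sum_{S\cap I\neq\emptyset}\gamma_S,\\
\delta(I):=\alpha(I)-\ell(I)=\sum_S(|S\cap I|-1)_+\,\gamma_S,\qquad \Delta:=\delta([k]).
\end{gather*}
Then $0\leq\alpha_1\leq\dots\leq\alpha_k$ and $\alpha([k])=1$. By \eqref{pl},
$$ d_I=x^{\alpha(I)+o(1)},\qquad L_I=x^{\ell(I)+o(1)},\qquad L=x^{1-\Delta+o(1)},$$
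and both $G$ and $M$ are $x^{\Delta+o(1)}$.

The next lemma says that the divisors of $n$ are dense when $\Delta$ is small. It adapts an idea from Pomerance's work \cite{pom} on Lehmer's condition $\phi(n)\mid n-1$.

\begin{lemma}[Gaps between divisors]\label{gaps}
We have $\alpha_1\leq\Delta$, and consecutive elements of the set $\{\alpha(I):I\subset[k]\}$ differ by at most $\Delta$.
\end{lemma}

\begin{proof}
Let $0\leq j<k$ and apply \eqref{approx} with $d=p_1\cdots p_j$. The positive rational number there is at least $1/(G\phi(d))$, so $p_{j+1}\ll Gd$. Hence
\begin{equation}\label{next}
\alpha_{j+1}\leq\Delta+\alpha_1+\dots+\alpha_j.
\end{equation}
The case $j=0$ is the first claim. Let $\Sigma_j$ be the set of subset sums of $\alpha_1,\dots,\alpha_j$, so that $\Sigma_{j+1}=\Sigma_j\cup(\alpha_{j+1}+\Sigma_j)$. By \eqref{next}, the least element of $\alpha_{j+1}+\Sigma_j$ is at most $\Delta+\max\Sigma_j$. The second claim follows by induction on $j$.
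\end{proof}

\section{Upper bounds I: congruences for $n$}\label{upper-1}

By \emph{fixing $I$} we mean choosing all the $g_S$ with $S\cap I\neq\emptyset$. There are at most $x^{\ell(I)+o(1)}$ ways to do so. By \eqref{pl}, such a choice determines the primes $p_i$ with $i\in I$, and hence $d_I$ and $L_I$.

We start with the standard estimate, which underlies the bound in \cite{gp}.

\begin{proposition}[Fixing a divisor]\label{fix-divisor}
For every $I\subset[k]$,
$$E\leq\max\bigl(\ell(I),\,1-\alpha(I)\bigr).$$
\end{proposition}

\begin{proof}
Fix $I$. Since $n\equiv0\pmod{d_I}$ and $n\equiv1\pmod{L_I}$, there are at most $1+x/(d_IL_I)$ choices for $n$. Now multiply by $x^{\ell(I)+o(1)}$.
\end{proof}

The second estimate also makes use of the congruence $n\equiv 1\pmod M$.

\begin{proposition}[Fixing a divisor and $M$]\label{fix-M}
Let $J\subset[k]$ be non-empty and let $\beta:=\min_{j\in J}\alpha_j$. Then
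$$E\leq\max\bigl(1-\ell(J)+(\Delta-\beta)_+,\ \alpha(J)-\beta,\ \alpha(J)-\Delta\bigr).$$
\end{proposition}

\begin{proof}
Let $I:=[k]\setminus J$. Choose all the $g_S$ except the $u_j$ with $j\in J$. The product $L'$ of the chosen coordinates divides $L$ and equals $x^{c+o(1)}$, where
$$c:=\ell(I)+\sum_{S\subset J,\ |S|\geq2}\gamma_S\leq\alpha(I)+\delta(J)=1-\ell(J).$$
There are at most $x^{c+o(1)}$ choices, and each determines $d_I$ and $G$. By \eqref{approx}, there are then at most $x^{(\Delta-\beta)_++o(1)}$ choices for $M$. Finally, $n\equiv0\pmod{d_I}$ and $n\equiv1\pmod{L'M}$, which leaves at most
$$1+\frac{x}{d_IL'M}=1+x^{\alpha(J)-c-\Delta+o(1)}$$
choices for $n$. Thus
$$E\leq\max\bigl(c+(\Delta-\beta)_+,\ \alpha(J)-\Delta+(\Delta-\beta)_+\bigr),$$
and the claim follows.
\end{proof}

\section{Upper bounds II: the last two primes}\label{upper-2}

We next count the ways of completing a given $d$ to a Carmichael number $dpq$. This problem is familiar from the tabulation of Carmichael numbers \cite{pinch,sw}, where one starts from the following consequences of \eqref{korselt}:
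\begin{equation}\label{pq-div}
q-1\mid dp-1,\qquad p-1\mid dq-1.
\end{equation}
The next lemma shows that any one additional bilinear equation, even a degenerate one, nearly determines $p$ and $q$.

\begin{lemma}[Points on a bilinear curve]\label{curve}
Let $d\geq2$, and let $F(X,Y)=AXY+BX+CY+D$ be a non-constant polynomial with integer coefficients of size at most $x^{O(1)}$. Then there are at most $x^{o(1)}$ pairs of primes $(p,q)$ such that $F(p,q)=0$ and $dpq$ is a Carmichael number not exceeding $x$. The bound is uniform in $d$ and $F$.
\end{lemma}

\begin{proof}
By \eqref{pq-div} and the divisor bound \eqref{divisor}, each of $p,q$ determines the other up to $x^{o(1)}$ choices. It is therefore enough to restrict one of them to $x^{o(1)}$ values.

Suppose that $A\neq0$. Then
$$(Ap+C)(Aq+B)=BC-AD.$$
If the right-hand side is non-zero, we apply \eqref{divisor}. If it is zero, then $p=-C/A$ or $q=-B/A$.

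Suppose that $A=0$. Multiplying $Bp+Cq+D=0$ by $d$ and using \eqref{pq-div}, we find that
$$q-1\mid B+d(C+D),\qquad p-1\mid C+d(B+D).$$
We can apply \eqref{divisor} unless both right-hand sides vanish. If they do, subtracting gives $(d-1)(B-C)=0$. Hence $B=C\neq0$, and any solution has $D=-B(p+q)$. But then $B+d(C+D)=0$ becomes $d(p+q-1)=1$, which is impossible.
\end{proof}

We call the zero set of a polynomial $F$ as in Lemma \ref{curve} a \emph{bilinear curve}. Two of the four bounds below use Minkowski's theorem to replace a congruence by a small number of equations, a technique applied to modular hyperbolas by Cilleruelo and Garaev \cite{cg}. The congruence used for the last bound has the shape of the small inverse problem of Boneh and Durfee \cite{bd}.

\begin{proposition}[Four bounds]\label{last-two}
Let $J=\{r,s\}\subset[k]$ with $r<s$, let $I:=[k]\setminus J$, and put
$$\rho:=\sum_{S\cap J\neq\emptyset,\ |S|\geq2}\gamma_S.$$
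If $E>\ell(I)$, then
\begin{align}
E&\leq\ell(I)+\alpha_r-\rho,\label{b1}\\
E&\leq\ell(I)+\Delta-\alpha_r,\label{b2}\\
3E&\leq2-2\delta(I)-3\rho-\gamma_J,\label{b3}\\
2E&\leq2-\alpha(I)-\alpha_r-\Delta-2\gamma_J.\label{b4}
\end{align}
\end{proposition}

\begin{proof}
Write $d:=d_I$, $p:=p_r$ and $q:=p_s$. Fix $I$, and then choose $g_J$. Since $d>1$, \eqref{gdiv} and \eqref{divisor} leave at most $x^{o(1)}$ choices for $g_J$. So there are at most $x^{\ell(I)+o(1)}$ choices in all, after which every coordinate $g_S$ other than $u_r,u_s$ is known. In particular we know $d$, $G$, $b_r$, $b_s$, and
$$L':=L_Ig_J=\frac{L}{u_ru_s}=x^{\ell(I)+\gamma_J+o(1)},\qquad R:=\lcm(b_r,b_s).$$
By \eqref{blcm}, $R$ divides $L'$ and $R=x^{\rho+o(1)}$.

Suppose that, for some constant $z$, each choice leaves at most $x^{z_++o(1)}$ possibilities for $(p,q)$. Then $E\leq\ell(I)+z_+$. As $E>\ell(I)$, it follows that
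\begin{equation}\label{z}
z>0\qquad\text{and}\qquad E\leq\ell(I)+z.
\end{equation}
By Lemma \ref{curve}, to obtain \eqref{z} it suffices to cover the possible points $(p,q)$ by $x^{z_++o(1)}$ bilinear curves. We do this for four values of $z$.

\emph{Proof of \eqref{b1}.} We have $p\equiv1\pmod{b_r}$, and $dp\equiv1\pmod{b_s}$ by \eqref{pq-div}. So $p$ lies in a known residue class modulo $R$, and by symmetry so does $q$. The vertical lines through the possible values of $p$ give \eqref{z} with $z=\alpha_r-\rho$. This proves \eqref{b1}, and shows that $\alpha_s\geq\alpha_r>\rho$.

\emph{Proof of \eqref{b2}.} Let $M_0:=\lfloor Gd/\phi(d)\rfloor$, which is known. By \eqref{approx},
\begin{equation}\label{h}
M=M_0+h,\qquad 0<h\ll1+G/p.
\end{equation}
For each $h$, the identity \eqref{basic} reads
$$G(dpq-1)=(M_0+h)\phi(d)(p-1)(q-1).$$
This is a bilinear curve, because the coefficient of $p$ is non-zero. So \eqref{z} holds with $z=\Delta-\alpha_r$. This proves \eqref{b2}, and shows that $\Delta>\alpha_r$.

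\emph{Proof of \eqref{b3}.} Write $p=p_0+Rv$ and $q=q_0+Rw$, where $0\leq p_0,q_0<R$ are the known residues. They are coprime to $R$, and
$$0\leq v\leq x^{\alpha_r-\rho+o(1)},\qquad 0\leq w\leq x^{\alpha_s-\rho+o(1)}.$$
The congruence $dpq\equiv1\pmod{L'}$ determines
$$pq=p_0q_0+R(Rvw+q_0v+p_0w)$$
modulo $L'$. Put $Q:=L'/R$. Then $(vw,v,w)$ lies in a known coset of the lattice
$$\{y\in\Z^3: Ry_1+q_0y_2+p_0y_3\equiv0\pmod Q\},$$
which has index $Q$ because $\gcd(R,p_0)=1$. By Lemma \ref{cover}, these points lie on at most $x^{z_++o(1)}$ planes with integer coefficients of size $x^{O(1)}$, where
$$3z=2(\alpha(J)-2\rho)-(\ell(I)+\gamma_J-\rho).$$
Substituting $v=(p-p_0)/R$ and $w=(q-q_0)/R$ and multiplying by $R^2$ turns each plane into a bilinear curve. By \eqref{z},
$$3E\leq2\ell(I)+2\alpha(J)-3\rho-\gamma_J.$$
This is \eqref{b3}, since $\ell(I)+\alpha(J)=1-\delta(I)$.

\emph{Proof of \eqref{b4}.} Put $u:=u_ru_s=L/L'$, and take $h$ as in \eqref{h}. Then
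$$u=x^{1-\Delta-\ell(I)-\gamma_J+o(1)},\qquad h\leq x^{\Delta-\alpha_r+o(1)}.$$
We have $L'(M_0u+hu)=n-1\equiv-1\pmod d$. So $(u,hu)$ lies in a known coset of the lattice
$$\{y\in\Z^2:M_0y_1+y_2\equiv0\pmod d\},$$
which has index $d$. By Lemma \ref{cover}, these points lie on at most $x^{z_++o(1)}$ lines, where
$$2z=2(1-\Delta-\ell(I)-\gamma_J)+\Delta-\alpha_r-\alpha(I).$$
Since $hu=Mu-M_0u$, each line can be written as $A'u+B'Mu=C'$, with integers $A',B',C'$ of size $x^{O(1)}$ and $(A',B')\neq(0,0)$. In terms of $p$ and $q$, this says that
$$A'\frac{(p-1)(q-1)}{b_rb_s}+B'\frac{dpq-1}{L'}=C'.$$
The polynomials $(X-1)(Y-1)$, $dXY-1$ and $1$ are linearly independent, so clearing denominators gives a bilinear curve. Now \eqref{b4} follows from \eqref{z}.
\end{proof}

\begin{corollary}\label{pair}
If $|J|=2$ and $I=[k]\setminus J$, then
\begin{equation}\label{mean}
2E\leq2\alpha(I)-\delta(I)+\delta(J)-\gamma_J.
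\end{equation}
In particular, $E\leq1-\ell(J)$.
\end{corollary}

\begin{proof}
We have the identity
$$\Delta-\rho=\delta(I)+\delta(J)-\gamma_J.$$
Indeed, the coefficient of $\gamma_S$ on each side is $|S|-1$ if $S\subset I$, is $0$ if $S\subset J$, and is $|S|-2$ if $S$ meets both $I$ and $J$. So $\Delta\geq\rho$, and \eqref{mean} says that $2E\leq2\ell(I)+\Delta-\rho$. This is clear if $E\leq\ell(I)$, and otherwise it is the sum of \eqref{b1} and \eqref{b2}. Finally, \eqref{mean} gives $E\leq\alpha(I)+\delta(J)=1-\ell(J)$.
\end{proof}

\section{Upper bound for $C_4(x)$}\label{four-sec}

We now prove Theorem \ref{four}. Let $k=4$. By Lemma \ref{reduce}, it suffices to derive a contradiction from the assumption $E>8/17$.

Write $\gamma_0:=\gamma_{\{1,2,3,4\}}$, and let $\Gamma$ be the sum of $\gamma_S$ over the six pairs $S$. By Lemma \ref{constraints}, $\gamma_S=0$ when $|S|=3$. So if $I$ is a pair with complement $J=\{r,s\}$, $r<s$, then
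$$\Delta=3\gamma_0+\Gamma,\qquad\delta(I)=\gamma_0+\gamma_I,\qquad\rho=\gamma_0+\Gamma-\gamma_I.$$
In particular \eqref{mean} gives $E\leq\alpha(I)$, and thus
\begin{equation}\label{small-two}
E\leq\alpha_1+\alpha_2.
\end{equation}

Call a pair $I$ \emph{good} if $\ell(I)<E$. For a good pair, \eqref{b2}--\eqref{b4} become
\begin{align*}
E&\leq\alpha(I)-\alpha_r+2\gamma_0+\Gamma-\gamma_I,\\
3E&\leq2-5\gamma_0-3\Gamma+\gamma_I-\gamma_J,\\
2E&\leq2-\alpha(I)-\alpha_r-3\gamma_0-\Gamma-2\gamma_J.
\end{align*}
Adding three times the first inequality to the second, and discarding $-\gamma_J$, gives
\begin{equation}\label{six}
6E\leq2+3\alpha(I)-3\alpha_r+\gamma_0-2\gamma_I.
\end{equation}
Adding three times the first to twice the third gives
\begin{equation}\label{seven}
7E\leq4+\alpha(I)-5\alpha_r+\Gamma-3\gamma_I-4\gamma_J.
\end{equation}
The following three cases cover all possibilities.

\medskip
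\emph{Case 1: all three pairs in $\{1,2,3\}$ are good.}
Put $\sigma:=\alpha_1+\alpha_2+\alpha_3$, and sum \eqref{seven} over these three pairs. The index $r$ takes each of the values $1,2,3$ once, and each of the six pairs occurs once as $I$ or $J$. Hence
$$21E\leq12+2\sigma-5\sigma=12-3\sigma.$$
By \eqref{small-two}, $\sigma\geq\frac32(\alpha_1+\alpha_2)\geq\frac32E$. So $\frac{51}2E\leq12$, that is $E\leq8/17$, a contradiction.

\medskip
\emph{Case 2: some pair in $\{1,2,3\}$ is not good, and some pair containing $1$ is good.}
The first assumption gives
\begin{equation}\label{notgood}
E\leq\alpha_2+\alpha_3-\gamma_0.
\end{equation}
Choose $j\in\{2,3,4\}$ to minimise $\ell(\{1,j\})$. Then $I=\{1,j\}$ is good, and $\ell(I)\leq\ell(\{1,2\})$ implies that $\gamma_I\geq\alpha_j-\alpha_2$. Also $\alpha_r\geq\alpha_2$. So \eqref{six} gives
$$6E\leq2+3\alpha_1+\alpha_j-\alpha_2+\gamma_0.$$
Adding \eqref{notgood}, we obtain
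$$7E\leq2+3\alpha_1+\alpha_3+\alpha_4\leq3+\alpha_1\leq\frac{13}4.$$
Thus $E\leq13/28<8/17$, a contradiction.

\medskip
\emph{Case 3: no pair containing $1$ is good.}
By \eqref{small-two} we have $2\alpha_2\leq\alpha_3+\alpha_4\leq1-E$, and therefore
\begin{equation}\label{alpha-one}
\alpha_1\geq E-\alpha_2\geq\frac{3E-1}2>\frac7{34}.
\end{equation}
The sum of $\ell$ over all six pairs is $3-6\gamma_0-\Gamma=3-3\gamma_0-\Delta$, and the pairs containing $1$ contribute at least $3E$. So some pair $I\subset\{2,3,4\}$ satisfies
\begin{equation}\label{average}
3\ell(I)\leq3-3E-3\gamma_0-\Delta.
\end{equation}
Since $\Delta\geq\alpha_1$ by Lemma \ref{gaps}, we get
$$\ell(I)<\frac9{17}-\frac7{102}=\frac{47}{102}<E.$$
So $I$ is good, and for this pair $r=1$. Adding \eqref{b2} to \eqref{average} gives
$$2\ell(I)+3\gamma_0\leq3-4E-\alpha_1.$$
We substitute $\gamma_I=\alpha(I)-\ell(I)-\gamma_0$ into \eqref{six}, and then use this last bound, $\alpha(I)\leq\alpha_3+\alpha_4\leq1-E$, and \eqref{alpha-one}:
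\begin{align*}
6E&\leq2+\alpha(I)-3\alpha_1+2\ell(I)+3\gamma_0\\
&\leq5-4E+\alpha(I)-4\alpha_1\\
&\leq5-4E+(1-E)-2(3E-1)=8-11E.
\end{align*}
Again $E\leq8/17$. This contradiction completes the proof of Theorem \ref{four}.

\section{Upper bound for $C_k(x)$}\label{general-sec}

Finally we prove Theorem \ref{general}. By Lemma \ref{reduce}, it suffices to derive a contradiction from the assumption
$$E=\frac12+\tau,\qquad\tau>\frac1{26}.$$
We will show that Proposition \ref{fix-M} forces $\Delta$ to be large, while Proposition \ref{fix-divisor} forces it to be small.

Call $I\subset[k]$ \emph{heavy} if $\ell(I)\geq E$, and \emph{light} if $\alpha(I)\leq1-E$. By Proposition \ref{fix-divisor}, every set is heavy or light. Since $\ell(I)\leq\alpha(I)$, a set is heavy precisely when $\alpha(I)>1/2$, and exactly one of $I$ and its complement is heavy. By Corollary \ref{pair} no pair is heavy, so every heavy set has at least three elements. A heavy set is \emph{minimal} if all its proper subsets are light.

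Let $m$ be the largest index for which $\{m,\dots,k\}$ is heavy. Thus $m\leq k-2$.

\begin{lemma}[Lower bound for $\Delta$]\label{delta-lower}
We have $\Delta\geq\alpha_m+2\tau$.
\end{lemma}

\begin{proof}
Let $J$ be a minimal heavy set, and let $\beta:=\min_{j\in J}\alpha_j$. Then $\alpha(J)\geq E$ and $\alpha(J)-\beta\leq1-E$, so $\beta\geq2\tau$. In Proposition \ref{fix-M}, the first term of the maximum is at most $1-E+(\Delta-\beta)_+$, and the second is less than $E$. Therefore
\begin{equation}\label{either}
\Delta\geq\beta+2\tau\qquad\text{or}\qquad\Delta\leq\alpha(J)-E.
\end{equation}

First take a minimal heavy set $J$ with $\alpha(J)$ as small as possible. No $\alpha(I)$ lies strictly between $1-\alpha(J)$ and $\alpha(J)$, so Lemma \ref{gaps} gives $\Delta\geq2\alpha(J)-1>\alpha(J)-E$. The first alternative in \eqref{either} must then hold, and so $\Delta\geq4\tau$.

Next take $J=\{m,\dots,k\}$. This is a minimal heavy set, because it becomes light on removing $m$, which has the smallest weight. Since $|J|\geq3$,
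$$\alpha(J)\leq\frac32\,\alpha(J\setminus\{m\})\leq\frac32(1-E).$$
As $\tau>1/26$, it follows that
$$\alpha(J)-E\leq\frac14-\frac52\tau<4\tau\leq\Delta.$$
So the first alternative in \eqref{either} holds again, now with $\beta=\alpha_m$.
\end{proof}

\begin{lemma}[Upper bound for $\Delta$]\label{delta-upper}
Let $K_1,\dots,K_N$ be heavy sets such that any two distinct elements of $[k]$ lie together in at least $c$ of them. Then
$$c\Delta\leq\sum_{i=1}^N\alpha(K_i)-NE.$$
\end{lemma}

\begin{proof}
Let $S\subset[k]$ be non-empty, and pick $a\in S$. Then
$$\sum_{i=1}^N(|S\cap K_i|-1)_+\geq\sum_{i:\,a\in K_i}\bigl|(S\setminus\{a\})\cap K_i\bigr|\geq c(|S|-1).$$
Multiplying by $\gamma_S$ and summing over $S$ gives $\sum_i\delta(K_i)\geq c\Delta$. On the other hand, $\delta(K_i)\leq\alpha(K_i)-E$ because $K_i$ is heavy.
\end{proof}

It remains to find suitable heavy sets. The set $\{1,\dots,m\}$ is heavy, since its complement is light. Choose a minimal heavy subset $J$ of it, and put $t:=|J|\geq3$ and $I:=[k]\setminus J$. Then
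\begin{equation}\label{median}
\alpha_m\geq\frac{\alpha(J)}t\geq\frac Et.
\end{equation}

\medskip
\emph{Case 1: $t\geq5$.}
For each $j\in J$, the set $I\cup\{j\}$ is heavy, as its complement is light. These $t$ sets and $J$ together cover every pair. By Lemma \ref{delta-upper},
$$\Delta\leq t-(t-2)\alpha(J)-(t+1)E\leq t-(2t-1)E=\frac12-(2t-1)\tau.$$
By Lemma \ref{delta-lower} and \eqref{median}, $\Delta\geq E/t+2\tau$. Comparing the two bounds gives
$$\tau\leq\frac{t-1}{2(2t^2+t+1)}\leq\frac1{28},$$
where the last step is equivalent to $(2t-3)(t-5)\geq0$. This is a contradiction.

\medskip
\emph{Case 2: $t\leq4$, and $[k]$ has a partition into five blocks such that the union of any three blocks is heavy.}
Among the ten unions, each element lies in six, and each pair lies in at least three. Lemma \ref{delta-upper} gives $3\Delta\leq6-10E=1-10\tau$. By Lemma \ref{delta-lower} and \eqref{median},
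$$3\Delta\geq\frac34E+6\tau=\frac38+\frac{27}4\tau.$$
So $\tau\leq5/134<1/26$, a contradiction.

\medskip
\emph{Case 3: $t\leq4$, and there is no such partition.}
The set $I$ contains $k-1$ and $k$. Split it into two parts $I_1,I_2$, each containing one of these indices, and label the parts so that $\alpha(I_1)\geq\alpha(I_2)$. Then
\begin{equation}\label{blocks}
\alpha(I_1)\geq\alpha(I_2)\geq\alpha_m\geq\alpha_j\qquad(j\in J).
\end{equation}
If $t=3$, then by \eqref{blocks} the three singletons of $J$, together with $I_1$ and $I_2$, would form a partition as in Case 2. So $t=4$. Write $J=\{j_1,j_2,j_3,j_4\}$ with $j_1<j_2<j_3<j_4$.

Consider the five blocks $\{j_1,j_2\}$, $\{j_3\}$, $\{j_4\}$, $I_1$, $I_2$. By \eqref{blocks}, a union of three of them has weight at least $\alpha(J)$ if it includes the first block, and at least $\alpha(I_2\cup\{j_3,j_4\})$ if it does not. Since we are not in Case 2, the set $I_2\cup\{j_3,j_4\}$ must be light. Its complement $I_1\cup\{j_1,j_2\}$ is therefore heavy.

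Now consider the five blocks $\{j_1\}$, $\{j_2\}$, $\{j_3\}$, $\{j_4\}$, $I_2$. By what we have just shown and \eqref{blocks}, the union of $I_1$ with any two of them is heavy. The union of any four of them is also heavy, having weight at least $\alpha(J)$. This gives $10+5$ heavy sets. Each element of $I_1$ lies in ten of these sets, and each other element lies in eight. An element of $I_1$ and an element outside $I_1$ lie together in four of the sets. Two elements of different blocks lie together in $1+3$ of them, and all remaining pairs lie in at least eight. So Lemma \ref{delta-upper} applies with $c=4$. Since $\alpha(I_1)=1-\alpha(J)-\alpha(I_2)\leq1-E-\alpha_m$, it gives
$$4\Delta\leq8+2\alpha(I_1)-15E\leq\frac32-17\tau-2\alpha_m.$$
With Lemma \ref{delta-lower}, this implies $6\alpha_m+25\tau\leq3/2$. But $6\alpha_m\geq\frac34+\frac32\tau$ by \eqref{median}, so $\tau\leq3/106<1/26$. This contradiction completes the proof of Theorem \ref{general}.

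\begin{remark}\label{limit}
We do not claim that either exponent is the best that these methods can give. However, the inequalities of Sections \ref{rep-sec}--\ref{upper-2} cannot by themselves give the exponent $1/2$ for $k=5$. Take $\gamma_S=7/75$ for singletons, $\gamma_S=2/75$ for pairs, and $\gamma_S=0$ otherwise. Then $\alpha_i=1/5$ for all $i$, $\Delta=4/15$, and $\ell(I)=13/25$ for every triple $I$. All of those inequalities are then satisfied by $E=13/25$.
\end{remark}

\appendix

\section{Two standard tools}\label{app}

The \emph{divisor bound} states that for each fixed $A>0$,
\begin{equation}\label{divisor}
\max_{0<|N|\leq x^A}\bigl|\{e\in\Z:e\mid N\}\bigr|= x^{o(1)}\qquad(x\to\infty),
\end{equation}
where $N$ ranges over integers; see \cite[Theorem 315]{hw}.

\emph{Minkowski's theorem} states that a compact convex subset of $\mathbb R^\nu$, symmetric about the origin and of volume at least $2^\nu V$, contains a non-zero point of every lattice of covolume $V$; see \cite[Chapter III]{cassels}. We use the following consequence.

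\begin{lemma}[Covering by hyperplanes]\label{cover}
Let $\nu\in\{2,3\}$, let $\Lambda\subset\Z^\nu$ be a lattice of index $Q$, and let $X_1,\dots,X_\nu\geq1$. Put $T:=(X_1\cdots X_\nu/Q)^{1/\nu}$. Then the points $y$ of any coset of $\Lambda$ in $\Z^\nu$ with $|y_i|\leq X_i$ for all $i$ lie on $O(1+T)$ affine hyperplanes, each given by an equation with integer coefficients of size $O(QT)$.
\end{lemma}

\begin{proof}
The dual lattice $\Lambda^*$ has covolume $1/Q$, and the box $|\xi_i|\leq T/X_i$ has volume $2^\nu/Q$. So the box contains a non-zero $\xi\in\Lambda^*$. On the points in question, $\xi\cdot y$ is constant modulo $1$ and has absolute value at most $\nu T$. It therefore takes at most $2\nu T+1$ values. Since $Q\Z^\nu\subset\Lambda$, we have $Q\xi\in\Z^\nu$, so multiplying the resulting equations by $Q$ gives the claim.
\end{proof}

\end{document}
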